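# Multifractal Critical Susceptibility in the Z-Invariant Pentagrid Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical behavior of the wavevector-dependent susceptibility $\chi(q)$ of the $Z$-invariant Ising model on the Penrose tiling, at every wavevector. Up to a remainder that is bounded uniformly in $q$ and in the temperature, $\chi(q)$ is a sum of copies of the Ising scaling function, one for each Bragg peak. This proves the prediction of Au-Yang and Perk that the critical $\chi(q)$ is locally integrable, with a dense set of $7/4$-power singularities. The Bragg peaks, however, are only a small part of the set where $\chi(q)$ diverges, which has Hausdorff dimension $7/8$. Every $\gamma$ in $(0,7/4]$ occurs as an upper critical exponent, on a dense set of dimension $7/8-\gamma/2$. Away from the Bragg peaks the upper and lower exponents differ unless both vanish, and the largest possible lower exponent is $49/60$.

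**KEY WORDS:** Ising model; Penrose tiles; $Z$-invariance; form factors; $q$-dependent susceptibility; Hausdorff dimension.

## 1. Introduction

The alloys discovered by Shechtman and coworkers [1] have Bragg peaks that are dense in reciprocal space. For Penrose tilings these peaks can be calculated from de Bruijn's description of the vertices [2]. Much less is known exactly about the diffuse scattering caused by thermal fluctuations on such a lattice. One expects a halo around each peak [3]. At a critical point the halos become singular, and it is not obvious what a dense family of them adds up to.

A model in which this can be decided goes back to Korepin [4], who placed Baxter's $Z$-invariant weights [5] on the Penrose tiling. For its Ising case Au-Yang and Perk [6] studied the reduced susceptibility

$$\bar\chi_T(q)=\lim_{\mathcal L\to\infty}\frac1{\mathcal L}\sum_{x,x'}e^{iq\cdot(x'-x)}\big[\langle\sigma_x\sigma_{x'}\rangle-\langle\sigma_x\rangle\langle\sigma_{x'}\rangle\big],\tag{1.1}$$

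where the sums run over the $\mathcal L$ spins in a large disc. They reduced (1.1) to a series that can be evaluated numerically for $T\ne T_c$, and saw the number of visible peaks grow as $T\to T_c$. From this they predicted that the critical susceptibility is locally integrable and has dense divergences with exponent $7/4$, but they gave no proof. The prediction is repeated in their review [7].

Rigorous work on diffuse scattering has covered the periodic Ising lattice gas [8], and lattice gases on aperiodic sets with summable correlations [9]. The closest result at and near $T_c$ is that of Chelkak, Izyurov and Mahfouf [10]. They proved that the rescaled pair correlation converges to the universal scaling function on isoradial graphs with bounded angles, a class that includes the present lattice. Such a limit theorem can give the leading term of (1.1) at a Bragg peak. It cannot show whether $\bar\chi$ stays finite elsewhere, or detect an exponent below $7/4$.

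For that purpose we need an error in the pair correlation that is summable over the plane, uniformly in $T$. We show that the error is $O(r^{-9/4})$ at distance $r$. Corrections of this relative order, $r^{-2}$, are known on the diagonal of the square lattice [11]. The problem then becomes one of approximating $q$ by strong Bragg peaks. The use of Diophantine approximation to analyze dense sums of singularities is familiar from work of Jaffard [12] and others.

### 1.1. Outline

Section 2 describes the lattice and the couplings. In Section 3 we derive a form-factor expansion of the pair correlation and compare it with its scaling limit. Section 4 treats the strengths and spacings of the Bragg peaks. The formula for the susceptibility is obtained in subsection 5.1. Its consequences are stated in subsection 5.2 and proved in subsections 5.3 to 5.5. Section 6 contains our conclusions.

## 2. Pentagrid and Penrose Tiles

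We identify the plane with $\mathbb C$ and write $q\cdot x=\mathrm{Re}(\bar qx)$. Let $\zeta=e^{2\pi i/5}$, and let $p=1+\zeta+\zeta^{-1}$ be the golden ratio. Fix a regular pentagrid with shifts $\beta_0,\dots,\beta_4$ of sum zero. The mesh containing the point $z$ corresponds to the vertex

$$x=\sum_{j=0}^4N_j\zeta^j,\qquad N_j=\lceil \mathrm{Re}(z\zeta^{-j})+\beta_j\rceil\tag{2.1}$$

of a Penrose tiling by rhombuses of side 1. Its index $\sum_jN_j$ is 1, 2, 3 or 4.

On $\mathbb Z[\zeta]$, let $x\mapsto x^\perp$ be the automorphism $\zeta\mapsto\zeta^2$. Let $h(x)\in\mathbb Z/5$ be the image of $x$ under $\zeta\mapsto1$. De Bruijn [2] showed that $x\in\mathbb Z[\zeta]$ is a vertex of index $h$ exactly when

$$h(x)\equiv h,\qquad x^\perp-\sum_j\beta_j\zeta^{2j}\in W_h.\tag{2.2}$$

Here $W_1$ is the open pentagon with corners $\zeta^j$, while $W_3=pW_1$, $W_2=-W_3$ and $W_4=-W_1$.

We put spins on the vertices of odd index. Their density is $\rho=\frac25p\sin(2\pi/5)$. The map $x\to-x$ takes the even vertices to the odd vertices of the pentagrid with shifts $-\beta_j$. Since (1.1) will not depend on the shifts, our results also hold for the even sublattice, and for the two decoupled sublattices together.

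Each rhombus carries one bond, along a diagonal. If $\varphi$ is the angle of the rhombus at either spin, the dimensionless coupling $J$ is given by [6, 7]

$$\sinh2J=\begin{cases}k\,\mathrm{sc}(K'\varphi/\pi,k'),&T>T_c,\\ \mathrm{sc}(K'\varphi/\pi,k'),&T<T_c.\end{cases}\tag{2.3}$$

Here $0<k<1$, $k'=\sqrt{1-k^2}$, and $K,K'$ are the complete elliptic integrals of moduli $k,k'$. The critical point is $k=1$. We take $k\ge\frac12$ and define

$$t=e^{-\pi K/K'},\qquad m=4t,\qquad A_-=(1-k^2)^{1/4},\qquad A_+=k^{-1/2}A_-.\tag{2.4}$$

The signs $\pm$ refer to $T>T_c$ and $T<T_c$. The mass $m<1$ vanishes linearly at $T_c$, and $A_\pm=(4m)^{1/4}(1+O(m))$. Below $T_c$ we have $\langle\sigma_x\rangle^2=A_-$ at every site [5, 10].

Throughout, $c$ and $C$ denote positive constants that do not depend on $T$. The notation $f\asymp g$ means $cg\le f\le Cg$.

## 3. Correlations

### 3.1. Steps and rapidities

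Consider two spins whose meshes contain the points $z$ and $z+y$. Their separation is $x=\sum_j\ell_j\zeta^j$, where $|\ell_j-y\cdot\zeta^j|<1$. As $\sum_j\ell_j$ is $0$ or $\pm2$, the $\ell_j$ are determined by $x$.

To each of the $|\ell_j|$ lines of grid $j$ between the spins we assign the unit *step* $\mathrm{sign}(\ell_j)\zeta^j$. The number of steps is even, and every step makes an acute angle with $y$. Moreover $|x-\frac52y|<5$. Put $r=|x|$, and let $\phi$ be the angle from $x$ to a step. For $r$ larger than some constant $r_0$ we then have

$$\sum_{\rm steps}e^{i\phi}=r,\qquad\sum_{\rm steps}1\le Cr,\qquad\cos\phi\ge-\frac5r\ge-\frac12.\tag{3.1}$$

By Baxter's theorem [5, 13], the pair correlation depends only on $k$ and on the rapidities of the lines that separate the two spins. The function expressing this dependence is the same for all $Z$-invariant lattices. The rapidity of a line is $K'/\pi$ times the angle of its step. We write $G_T(x)$ for the connected correlation.

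### 3.2. Form-factor expansion

We may therefore compute $G_T$ on a diagonal square lattice, with one row for each step. Take $L$ spins per row, with periodic boundary conditions. A row of rapidity $u\in(0,K')$ has the transfer matrix

$$\mathsf T(\sigma,\sigma')=\prod_j\exp\big[\sigma'_j(J_1\sigma_j+J_2\sigma_{j+1})\big].$$

Here $J_1$ and $J_2$ are given by (2.3) with $K'\varphi/\pi$ replaced by $u$ and $K'-u$. Write $s_i=\sinh2J_i$ and $c_i=\cosh2J_i$. Then $\kappa=s_1s_2$ equals $k$ above $T_c$ and $1/k$ below.

The diagonalization is classical [14]. All the $\mathsf T$ are diagonal in the fermionic eigenbasis of $H=-\sum_j(\kappa Z_jZ_{j+1}+X_j)$, where $Z_j$ is the spin operator and $X_j$ flips the spin. On the state with momenta $z_1,\dots,z_n$ the eigenvalue is $\Lambda_0\prod_ie(z_i)$, with

$$e(z)=\frac{s_1+s_2/z}{c_1c_2+|1-\kappa z|}=\frac{c_1c_2-|1-\kappa z|}{s_1+s_2z},\qquad\Lambda_0=\prod_z\big[2(c_1c_2+|1-\kappa z|)\big]^{1/2}.\tag{3.2}$$

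The momenta satisfy $z^L=-1$ in the sector of the ground state. They satisfy $z^L=1$ in the sector reached from it by $Z_0$, where $n$ is odd above $T_c$ and even below. The ratio of the two values of $\Lambda_0$ tends to 1 exponentially as $L\to\infty$. The translation $Z_j\to Z_{j-1}$ has eigenvalue $\prod_iz_i$.

To fix these conventions, put $a_j=X_1\cdots X_{j-1}Z_j$ and $b_j=X_1\cdots X_jZ_j$. Flipping all spins to the left of a bond gives, with the usual change of sign of the boundary bond,

$$\mathsf T(c_1b_j-c_2a_j)=(c_2s_1b_j-c_1s_2a_{j+1})\mathsf T,\qquad\mathsf T(c_1s_2b_j+c_2s_1a_{j+1})=(c_1a_{j+1}+c_2b_{j+1})\mathsf T.$$

The creation operators of $H$ are $\Psi(z)=\sum_jz^j[\,|1-\kappa z|\,a_j-(1-\kappa z)b_j]$, and the two relations yield $\mathsf T\Psi=e\,\Psi\mathsf T$.

The matrix elements of the spin were obtained in Ref. [15]. With $\varepsilon_i=|1-kz_i|$, they give

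$$|\langle0|Z_0|z_1,\dots,z_n\rangle|^2=(1+o(1))^{n+1}A_-\,k^{\lfloor n^2/2\rfloor}\prod_i\frac1{L\varepsilon_i}\prod_{i<j}\frac{|z_i-z_j|^2}{(\varepsilon_i+\varepsilon_j)^2},\tag{3.3}$$

where $o(1)\to0$ as $L\to\infty$, uniformly in the state.

We now use elliptic functions of modulus $k$, as in Ref. [16]. Put $z=k\,\mathrm{sn}^2a$ with $a=v+iK'/2$. Then $z$ runs once around the unit circle for $0\le v<2K$, and $\varepsilon=i\,\mathrm{cn}\,a\,\mathrm{dn}\,a/\mathrm{sn}\,a$. Above $T_c$ we have $s_1=-ik\,\mathrm{sn}\,iu$ and $s_2=i/\mathrm{sn}\,iu$. Below $T_c$ both are divided by $k$. The addition theorem

$$\mathrm{sn}(a+b)=\frac{\mathrm{sn}^2a-\mathrm{sn}^2b}{\mathrm{sn}\,a\,\mathrm{cn}\,b\,\mathrm{dn}\,b-\mathrm{sn}\,b\,\mathrm{cn}\,a\,\mathrm{dn}\,a}$$

then gives, in both phases,

$$\frac{|dz|}{2\pi\varepsilon}=\frac{dv}\pi,\qquad\frac{|z_i-z_j|^2}{(\varepsilon_i+\varepsilon_j)^2}=\mathrm{sn}^2(v_i-v_j),\qquad z^{1/2}e(z)=\sqrt k\,\mathrm{sn}\big(v+iu-\tfrac i2K'\big),\tag{3.4}$$

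with $z^{1/2}=\sqrt k\,\mathrm{sn}\,a$.

Two spins in one column, $2M$ rows apart, have the correlation $\langle0|Z_0\mathsf T_1\cdots\mathsf T_{2M}Z_{-M}|0\rangle$ divided by the ground-state eigenvalues. Inserting a complete set of states, each fermion contributes one factor $z^{1/2}e(z)$ per row. Since $k\,\mathrm{sn}^2(v_i-v_j)\le1$ and $|e|\le1$, the $n$-fermion term is at most $C_k^n/n!$, uniformly in $L$. We may thus let $L\to\infty$ term by term.

Next, set $v=K+K'\theta/\pi$. A common imaginary shift of all the $\theta_i$ allows us to measure the angles of the steps from $x$. This shift crosses no pole, because the angles stay at most $2\pi/3$ in modulus and the poles have imaginary part $\pm\pi$. The result is

$$G_T(x)=A_\pm\sum_n\frac1{n!}\int_{\mathbb R^n}\prod_i\frac{d\theta_i}{2\pi}E(\theta_i)\prod_{i<j}k\,\mathrm{sn}^2\frac{K'(\theta_i-\theta_j)}\pi.\tag{3.5}$$

The sum is over odd $n$ above $T_c$, and over even $n\ge2$ below. We have set $E(\theta)=0$ for $|\theta|>\ln(1/t)$, and otherwise

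$$E(\theta)=\vartheta\prod_{\rm steps}\sqrt k\,\mathrm{cd}\frac{K'(\theta+i\phi)}\pi,\qquad\vartheta=\frac{2\sqrt k\,K'}\pi.\tag{3.6}$$

The product in (3.6) is a form of the discrete massive exponential of Ref. [17].

### 3.3. Comparison with the scaling functions

The scaling functions of the connected correlation are

$$F_\pm(y)=\sum_n\frac1{n!}\int_{\mathbb R^n}\prod_i\frac{d\theta_i}{2\pi}e^{-y\cosh\theta_i}\prod_{i<j}\tanh^2\frac{\theta_i-\theta_j}2,\tag{3.7}$$

with the same ranges of $n$. They decay exponentially for large $y$. Their behavior at short distances is known [18]:

$$F_\pm(y)\sim C_0(4y)^{-1/4}\quad(y\to0),\qquad C_0=2^{1/3}e^{3\zeta_R'(-1)},\tag{3.8}$$

where $\zeta_R$ is Riemann's zeta function. In particular $F_\pm(y)\le Cy^{-1/4}$ for all $y>0$.

We compare the integrands of (3.5) and (3.7), using Jacobi's products in the nome $t$:

$$\sqrt k\,\mathrm{cd}\frac{K'\theta}\pi=\prod_{l\ge1}\prod_\pm\frac{1-t^{2l-1}e^{\pm\theta}}{1+t^{2l-1}e^{\pm\theta}},\tag{3.9}$$

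$$k\,\mathrm{sn}^2\frac{K'\theta}\pi=B(\theta)\tanh^2\frac\theta2,\qquad B(\theta)=\prod_{l\ge1}\prod_\pm\Big(\frac{1-t^{2l}e^{\pm\theta}}{1+t^{2l}e^{\pm\theta}}\Big)^2.\tag{3.10}$$

Also $\vartheta=B(0)^{1/2}$, so that $0\le1-\vartheta\le Cm^2$.

Write $\omega=m\cosh\theta$. On the range of integration we have $0\le B\le1$ and $1-B(\theta)\le8t^2\cosh\theta/(1-t^2)$. Since $\cosh(\theta_i-\theta_j)\le2\cosh\theta_i\cosh\theta_j$, this gives

$$0\le1-B(\theta_i-\theta_j)\le C\omega_i\omega_j.\tag{3.11}$$

To bound $E$, let $w$ run over the numbers $t^{2l-1}e^{\pm\theta}$. They lie in $(0,1]$, and their sum is $\omega/[2(1-t^2)]$. We have

$$\ln\Big|\frac{1-we^{\pm i\phi}}{1+we^{\pm i\phi}}\Big|=-\mathrm{artanh}\frac{2w\cos\phi}{1+w^2}.$$

This is at most $-w\cos\phi$ if $\cos\phi\ge0$, and at most $4w|\cos\phi|$ if $-\frac12\le\cos\phi<0$. By (3.1), $\ln|E|\le-(r-C)\sum w$. After enlarging $r_0$ we obtain

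$$|E(\theta)|\le e^{-r\omega/3}.\tag{3.12}$$

If $\omega\le1$, every $w$ is at most $\omega/2$, and we can expand the logarithm of (3.9) to first order. The first relation in (3.1) gives $\ln E=-r\omega+O(\omega^2+r\omega^3)$. Together with (3.12), this yields

$$|E(\theta)-e^{-r\omega}|\le C(\omega^2+r\omega^3)e^{-r\omega/3}\le C\omega^2e^{-r\omega/4}.\tag{3.13}$$

For $\omega>1$, (3.13) follows from (3.12) alone.

Now let $\Omega=\sum_i\omega_i$ and replace the factors one at a time. From (3.11) to (3.13),

$$\Big|\prod_iE(\theta_i)\prod_{i<j}B(\theta_i-\theta_j)-e^{-r\Omega}\Big|\le C\Omega^2e^{-r\Omega/4}\le Cr^{-2}e^{-r\Omega/5}.$$

The constant does not depend on $n$. The remaining factors $\tanh^2$ are nonnegative, so that integrating and summing reproduces (3.7) at the argument $mr/5$. With $\Phi_T(x)=A_\pm F_\pm(m|x|)$ we find

$$|G_T(x)-\Phi_T(x)|\le Cr^{-2}A_\pm F_\pm(mr/5)\le Cr^{-9/4}\qquad(r\ge r_0).\tag{3.14}$$

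Finally, $G_T(x)$ is continuous at $T_c$. Indeed, the pair correlation is an increasing limit of finite-volume correlations with free boundary, and a decreasing limit of those with plus boundary. At $T_c$ the two limits agree [10].

### 3.4. Fourier transform of the scaling functions

We use the convention $\hat f(q)=\int f(x)e^{iq\cdot x}d^2x$. Integrating (3.7) over a common shift of the $\theta_i$ gives the spectral representation

$$F_\pm(y)=\int_1^\infty K_0(wy)\,d\varrho_\pm(w),\qquad\hat F_\pm(P)=2\pi\int_1^\infty\frac{d\varrho_\pm(w)}{|P|^2+w^2},\tag{3.15}$$

with positive measures $\varrho_\pm$ and the Bessel function $K_0$. We have $\varrho_\pm([1,w])\le F_\pm(1/w)/K_0(1)\le Cw^{1/4}$. Hence $\hat F_\pm(P)\le C(1+|P|)^{-7/4}$.

Define

$$S_T(q)=\hat\Phi_T(q)=A_\pm m^{-2}\hat F_\pm(q/m).$$

By (3.15), its derivatives of order $j$ are bounded by $C_j|q|^{-j}S_T(q)$. By (3.8), $\Phi_T\to C_0|x|^{-1/4}$ as $T\to T_c$, with domination by $C|x|^{-1/4}$. The transforms therefore converge as distributions. The derivative bound makes the convergence locally uniform for $q\ne0$:

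$$S_T(q)\to S_c(q)=D|q|^{-7/4},\qquad D=2^{7/4}\pi C_0\frac{\Gamma(7/8)}{\Gamma(1/8)}.\tag{3.16}$$

This also fixes the decay of $\hat F_\pm$ at infinity. As $\hat F_\pm$ is positive and continuous, we conclude that

$$S_T(q)\asymp(m+|q|)^{-7/4}.\tag{3.17}$$

## 4. Enumeration of Peaks

We need to know how many strong peaks there are, and how close together they can lie. The conclusions are collected at the end of this section.

### 4.1. Positions and intensities

Let $\eta(x)$ be the fraction of spins that have a second spin at separation $x$. It vanishes unless $x\in\mathbb Z[\zeta]$ and $|x^\perp|\le2p$. Its support is thus uniformly discrete.

By (2.2) the spins form a regular model set. The diffraction theorem for such sets [19] states that $\eta$ exists and that, for every Schwartz function $f$,

$$\sum_x\eta(x)f(x)e^{iq\cdot x}=\rho\sum_{Q\in\mathcal M}I(Q)\hat f(q-Q).\tag{4.1}$$

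Here $I(Q)\le1$ is the squared modulus of the average of $e^{iQ\cdot x}$ over the spins, and $\mathcal M=\frac{4\pi}5\mathbb Z[\zeta]$.

For $Q=\frac{4\pi}5\nu$, put $Q^\perp=\frac{4\pi}5\nu^\perp$. The pairs $(Q,Q^\perp)$ form a lattice in $\mathbb C^2$, and

$$Q\cdot x+Q^\perp\cdot x^\perp=\tfrac{2\pi}5\mathrm{Tr}(\bar\nu x)\equiv-\tfrac{2\pi}5h(\nu)h(x)\pmod{2\pi}.$$

Since the $x^\perp$ are uniformly distributed in the windows,

$$I(Q)=\frac{\big|\hat W_1(-Q^\perp)+\zeta^{-2h(\nu)}\hat W_3(-Q^\perp)\big|^2}{(|W_1|+|W_3|)^2},\tag{4.2}$$

where $\hat W$ is the transform of the indicator function of $W$. We call $Q$ a *Bragg peak* if $I(Q)>0$.

### 4.2. Upper bounds

The edges of the windows are parallel to the directions $i\zeta^j$. The divergence theorem turns $\hat W$ into a sum of integrals along these edges, so that

$$I(Q)\le\frac C{(1+|Q^\perp|)^2}\sum_{j=0}^4\frac1{(1+|\mathrm{Im}(Q^\perp\zeta^{-j})|)^2}.\tag{4.3}$$

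Each unit box in $\mathbb C^2$ contains a bounded number of lattice points. Hence, uniformly in $q$,

$$\sum_{|Q-q|\le2}I(Q)^a\le C_a\qquad\text{for every }a>\tfrac12.\tag{4.4}$$

The norm $|\nu|^2|\nu^\perp|^2$ of a nonzero algebraic integer is at least 1. Distinct points of $\mathcal M$ therefore satisfy

$$|Q-Q'|\,|Q^\perp-Q'^\perp|\ge(4\pi/5)^2.\tag{4.5}$$

Consider a disc of radius $\delta\le2$. By (4.5), the $Q^\perp$ belonging to points $Q$ in this disc are at least $R=(4\pi/5)^2/(2\delta)>1$ apart. Call $Q$ *exceptional* if $|Q^\perp|<R/2$. There is at most one such point.

For the $j$th term of (4.3), divide the plane into squares of side $R/2$ aligned with $\zeta^j$, labeled by integers $(l,l')$. Each square contains at most one $Q^\perp$. If that point is not exceptional, it contributes at most $CR^{-2}(1+|l|)^{-2}(1+|l'|)^{-2}$. Summing over the squares, we find

$$\sum_{\substack{|Q-q|\le\delta\\Q\ \text{not exceptional}}}I(Q)\le C\delta^2.\tag{4.6}$$

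### 4.3. Lines of strong peaks

A horizontal line through $Q_0\in\mathcal M$ meets $\mathcal M$ in $Q_0+\frac{4\pi}5\mathbb Z[p]$. On this set $Q^\perp=a+ib$, with $b$ fixed.

Each odd window has exactly one vertical edge. The half-lengths of these edges are $l=\sin(\pi/5)$ and $pl$. Integrating by parts in the horizontal direction gives, as $|a|\to\infty$,

$$|\hat W_1(-Q^\perp)|=\Big|\frac{2\sin bl}{ab}\Big|+O(a^{-2}),\qquad|\hat W_3(-Q^\perp)|=\Big|\frac{2\sin pbl}{ab}\Big|+O(a^{-2}),$$

with the obvious limits for $b=0$.

Call the line *good* if $b=0$ or $|\sin bl|\ne|\sin pbl|$. On a good line the two amplitudes in (4.2) cannot cancel. With constants depending on the line,

$$I(Q)\asymp|Q^\perp|^{-2}\qquad\text{for all large }|Q^\perp|.\tag{4.7}$$

If a line is not good, then $(p\pm1)bl\in\pi\mathbb Z$ for one of the signs. The map $\mathrm{Im}\,Q\mapsto\mathrm{Im}\,Q^\perp$ is additive and injective. The heights of such lines thus lie in the union of two cyclic groups, which is a discrete set. As $\mathrm{Im}\,\mathcal M$ is dense, the good lines are dense.

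The pairs $(\nu,\nu^\perp)$ with $\nu\in\mathbb Z[p]$ form a lattice in $\mathbb R^2$. It meets every square of a certain fixed side $C_1$. Multiplication by the unit $p^{-j}$, for which $(p^{-j})^\perp=(-p)^j$, shows that it also meets every axis-parallel rectangle with sides $C_1p^{-j}$ and $C_1p^j$. Consequently, every point $q$ on a good line satisfies

$$|q-Q|\le C/|Q^\perp|\qquad\text{for infinitely many }Q\in\mathcal M\text{ on that line.}\tag{4.8}$$

### 4.4. Summary

The intensities are locally summable to any power greater than $\frac12$. A disc of radius $\delta$ contains at most one exceptional peak, and all its other peaks together have intensity $O(\delta^2)$. On a dense family of lines, including the real axis, the bound $I(Q)\le C|Q^\perp|^{-2}$ is attained up to a constant. In particular, the Bragg peaks are dense in the plane.

## 5. Susceptibility

### 5.1. Calculation of $\bar\chi(q)$

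For $T\ne T_c$ the correlation decays exponentially by (3.14), so that (1.1) becomes

$$\bar\chi_T(q)=\sum_x\eta(x)G_T(x)e^{iq\cdot x}.$$

Choose a smooth radial function $\psi$ with $0\le\psi\le1$, equal to 1 for $|q|\le\frac12$ and to 0 for $|q|\ge1$. Let $f_T$ be the Schwartz function with $\hat f_T=\psi S_T$. By (3.17), $|f_T|\le C$.

The transform of $\Phi_T-f_T$ is $(1-\psi)S_T$. By subsection 3.4, its fourth derivatives are integrable uniformly in $T$. Hence $|\Phi_T(x)-f_T(x)|\le C|x|^{-4}$. Combining this with (3.14), we get

$$|G_T(x)-f_T(x)|\le C(1+|x|)^{-9/4}\tag{5.1}$$

on the support of $\eta$. The right-hand side is summable there. Applying (4.1) to $f_T$, we arrive at our main formula,

$$\boxed{\ \bar\chi_T(q)=\rho\sum_{Q\in\mathcal M}I(Q)\,\psi(q-Q)\,S_T(q-Q)+R_T(q),\qquad\sup_{q,T}|R_T(q)|<\infty.\ }\tag{5.2}$$

The remainder $R_T(q)=\sum_x\eta(x)[G_T(x)-f_T(x)]e^{iq\cdot x}$ is continuous and almost periodic in $q$. By (5.1) and dominated convergence, it tends uniformly to a function $R_c$ as $T\to T_c$ from either side.

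Since a covariance matrix is positive semidefinite, $\bar\chi_T\ge0$. It now follows from (3.17) and (5.2) that

$$1+\bar\chi_T(q)\asymp1+U(q,m),\qquad U(q,m)=\sum_{|Q-q|\le1}\frac{I(Q)}{(m+|q-Q|)^{7/4}}.\tag{5.3}$$

Let $\mu(q,\delta)$ be the total intensity within distance $\min(\delta,1)$ of $q$. Grouping the terms of $U$ by the size of $m+|q-Q|$ gives

$$U(q,m)\le C\sum_{\substack{\delta=2^{-j}\\m\le\delta\le2}}\delta^{-7/4}\mu(q,\delta).\tag{5.4}$$

Let $V(q,m)$ be the largest term of $U$. The nonexceptional peaks contribute a bounded amount to (5.4), by (4.6) and because $7/4<2$. Therefore

$$V\le U\le C(1+V)\ln(2/m).\tag{5.5}$$

We define the upper and lower critical exponents by

$$\overline\gamma(q)=\limsup_{T\to T_c}\frac{\ln(1+\bar\chi_T(q))}{\ln(1/m)},\qquad\underline\gamma(q)=\liminf_{T\to T_c}\frac{\ln(1+\bar\chi_T(q))}{\ln(1/m)}.$$

By (5.3) and (5.5) they can be computed from $U$ or from $V$. They lie in $[0,7/4]$ and are the same on both sides of $T_c$.

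### 5.2. Results

**(A) The critical function.** For every $q$, the limit $\bar\chi_c(q)=\lim_{T\to T_c}\bar\chi_T(q)$ exists in $[0,\infty]$, and

$$\bar\chi_c(q)=\rho D\sum_{Q:\,I(Q)>0}\frac{I(Q)\,\psi(q-Q)}{|q-Q|^{7/4}}+R_c(q).\tag{5.6}$$

This function is the Fourier transform, in the sense of distributions, of the averaged critical correlation. It is locally in $L^a$ for $1\le a<8/7$, and it is not in $L^{8/7}$ on any disc.

**(B) Bragg peaks.** At every Bragg peak $Q_0$, uniformly for bounded $P$,

$$\bar\chi_T(Q_0+mP)=\rho\,I(Q_0)\,A_\pm m^{-2}\hat F_\pm(P)+O(1).\tag{5.7}$$

In particular $\underline\gamma(Q_0)=\overline\gamma(Q_0)=7/4$. At $T_c$, the mean value of

$$\big|\bar\chi_c(q)-\rho DI(Q_0)|q-Q_0|^{-7/4}\big|$$

over the disc $|q-Q_0|<\epsilon$ stays bounded as $\epsilon\to0$.

**(C) Spectrum of exponents.** In every open disc,

$$\dim_H\{q:\bar\chi_c(q)=\infty\}=\frac78,\qquad\dim_H\{q:\overline\gamma(q)=\gamma\}=\frac78-\frac\gamma2\quad\Big(0<\gamma\le\frac74\Big).\tag{5.8}$$

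The set where $\overline\gamma=7/4$ contains a dense $G_\delta$. On the other hand, $\bar\chi_c(q)$ is finite if $q/\pi$ is algebraic and $q$ is not a Bragg peak.

**(D) Absence of other power laws.** If $q$ is not a Bragg peak, then

$$\underline\gamma(q)\le\frac{7\,\overline\gamma(q)}{8+4\,\overline\gamma(q)}\le\frac{49}{60}.\tag{5.9}$$

For each value of $\overline\gamma$ in $(0,7/4]$ there is a $q$ for which the first inequality is an equality.

Statements (A) and (B) contain the prediction of Ref. [6].

### 5.3. The critical function and the Bragg peaks

By (3.16) and (3.17), each term of (5.2) converges to the corresponding term of (5.6), and is bounded by a constant times that term. If the series (5.6) is finite we use dominated convergence, and otherwise Fatou's lemma. This proves (5.6).

Minkowski's inequality and (4.4) bound the $L^a$ norm of $U(\cdot,0)$ on all unit discs, for $1\le a<8/7$. The convergence thus also holds for tempered distributions. Since $G_T(x)$ tends boundedly to the critical correlation, this identifies $\bar\chi_c$ as the critical Fourier transform. Every disc contains a Bragg peak, whose term is not in $L^{8/7}$. This proves (A).

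In a small enough disc centered at $Q_0$, the exceptional peak is $Q_0$ itself. Summing (4.6) over dyadic radii gives

$$\sum_{0<|Q-Q_0|\le2}I(Q)\,|Q-Q_0|^{-7/4}<\infty.\tag{5.10}$$

Since $|Q-Q_0|\le(1+|P|)(m+|Q_0+mP-Q|)$, the terms of (5.2) with $Q\ne Q_0$ have a bounded sum at $q=Q_0+mP$. This is (5.7).

The mean of $|q-Q|^{-7/4}$ over any disc centered at $Q_0$ is at most $C|Q-Q_0|^{-7/4}$. Hence (5.10) also gives the last statement of (B).

### 5.4. Hausdorff dimensions

For $0<\alpha\le2$, let $\mathcal A_\alpha$ be the set of $q$ such that $|q-Q|\le I(Q)^{1/\alpha}$ for infinitely many Bragg peaks $Q$. By (4.4), the $d$th powers of these radii are locally summable for every $d>\alpha/2$. Therefore $\dim_H\mathcal A_\alpha\le\alpha/2$.

Suppose that $q$ is not in $\mathcal A_\alpha$ and is not a Bragg peak. Then all peaks sufficiently near $q$ have $I(Q)<|q-Q|^\alpha$, and (4.6) gives $\mu(q,\delta)=O(\delta^\alpha)$. By (5.4), $U(q,m)$ is bounded if $\alpha>7/4$, and is $O(m^{\alpha-7/4})$ if $\alpha<7/4$. As the Bragg peaks are countable, it follows that

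$$\dim_H\{\bar\chi_c=\infty\}\le\tfrac78,\qquad\dim_H\{\overline\gamma\ge\gamma\}\le\tfrac78-\tfrac\gamma2\quad(\gamma>0).\tag{5.11}$$

For the lower bounds we use the mass transference principle of Beresnevich and Velani [20]. Let $0<d<1$, and consider a sequence of intervals with centers $x_i$ and radii $r_i\to0$. Suppose that almost every real number lies within $r_i^d$ of $x_i$ for infinitely many $i$. Then the set of numbers that lie within $r_i$ of $x_i$ for infinitely many $i$ has infinite $d$-dimensional Hausdorff measure in every interval.

Choose a good line that meets the given disc. As centers take the points of $\mathcal M$ on this line with $|Q|\le|Q^\perp|$ and $|Q^\perp|$ large. As radii take $r_Q=(C/|Q^\perp|)^{1/d}$. The hypothesis is then (4.8). We obtain a set $\mathcal E_d$ of infinite $d$-dimensional measure in the disc, whose points satisfy $|q-Q|\le r_Q$ infinitely often. For each such $Q$, (4.7) gives

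$$\frac{I(Q)}{(r_Q+|q-Q|)^{7/4}}\ge c\,r_Q^{\,2d-7/4}.\tag{5.12}$$

For $d=7/8$, infinitely many terms of $U(q,0)$ exceed a fixed constant. Thus $\bar\chi_c=\infty$ on $\mathcal E_{7/8}$.

For $d=7/8-\gamma/2$ with $0<\gamma<7/4$, taking $m=r_Q$ in (5.12) shows that $\overline\gamma\ge\gamma$ on $\mathcal E_d$. By (5.11), the set where $\overline\gamma>\gamma$ is a countable union of sets of dimension less than $d$. Removing it leaves a set of infinite $d$-dimensional measure on which $\overline\gamma=\gamma$.

For $\gamma=7/4$, let $\mathcal O_N$ be the union of the open discs of radius $(I(Q)/2)^N$ around the Bragg peaks. This set is open and dense. If $q\in\mathcal O_N$, taking $m\le2^{-N}$ equal to the radius of a disc containing $q$ gives $V(q,m)\ge cm^{1/N-7/4}$. Hence $\overline\gamma=7/4$ on $\bigcap_N\mathcal O_N$. This completes the proof of (5.8).

Finally, let $q/\pi$ be algebraic. We apply Roth's theorem for the field $\mathbb Q(\zeta)$, with targets $5q/(4\pi)$ and $\infty$ at its two infinite places [21]. It gives, for every $\epsilon>0$ and all $Q\ne q$ with $|Q-q|\le1$,

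$$|q-Q|\ge c_{q,\epsilon}\,(1+|Q^\perp|)^{-1-\epsilon}.$$

By (4.3), $I(Q)=O(|q-Q|^{2/(1+\epsilon)})$. Thus $q\notin\mathcal A_{15/8}$, and $\bar\chi_c(q)$ is finite unless $q$ is a Bragg peak. This proves (C).

### 5.5. Divergence in steps

Let $q$ not be a Bragg peak. We may assume $\overline\gamma(q)>0$, since otherwise (5.9) is trivial. Then $V(q,m)$ increases to infinity as $m\downarrow0$, while each individual term stays bounded.

On a compact interval of positive $m$, only finitely many peaks can attain the maximum. If the maximizing peak were unique for all small $m$, it would therefore be constant, and $V$ would be bounded. So there are arbitrarily small $m$ at which two distinct peaks $Q$ and $Q'$ both attain $V=V(q,m)$.

Label them so that $\delta=m+|q-Q|\ge m+|q-Q'|$. Since $V\delta^{7/4}=I(Q)\le1$, we have $\delta\to0$ along these values of $m$. Both peaks have intensity at least $Vm^{7/4}$, and at most one of them is exceptional in the disc of radius $\delta$ around $q$. By (4.6),

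$$Vm^{7/4}\le C\delta^2.$$

On the other hand, for any $\gamma'>\overline\gamma(q)$ and small $\delta$,

$$2^{-7/4}V=I(Q)(2\delta)^{-7/4}\le V(q,\delta)\le\delta^{-\gamma'}.$$

Eliminating $\delta$ gives $V^{1+2/\gamma'}\le Cm^{-7/4}$. Letting $\gamma'\downarrow\overline\gamma(q)$ proves (5.9).

To see that (5.9) is sharp, take increasing positive integers $a_n$ with $a_{n+1}/a_n\to\tau\in(8/7,\infty]$, and put

$$q=\frac{4\pi}5\sum_{n\ge1}p^{-a_n}.\tag{5.13}$$

The partial sums $Q_n$ lie in $\mathcal M$ and on the real axis. For large $n$ they satisfy

$$|q-Q_n|\asymp p^{-a_{n+1}},\qquad|Q_n^\perp|\asymp p^{a_n},\qquad I(Q_n)\asymp p^{-2a_n},$$

the last by (4.7). The first two relations and (4.5) show that $q\notin\mathcal M$.

Let $Q$ be any other peak, at a small distance $\delta$ from $q$. Choose $n$ with $p^{-a_{n+1}}<\delta\le p^{-a_n}$, and fix a small $\epsilon>0$. If $\delta\le\epsilon p^{-a_n}$, apply (4.5) to $Q$ and $Q_n$. Otherwise apply it to $Q$ and $Q_{n-1}$. In either case $|Q^\perp|\ge c/\delta$, so that $I(Q)\le C\delta^2$. These peaks give bounded terms, and only the $Q_n$ matter for $V$.

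For $m=p^{-y}$ with $a_n\le y\le a_{n+1}$, we therefore have

$$\log_pV(q,m)=\max\big(\tfrac74a_n-2a_{n-1},\ \tfrac74y-2a_n\big)+O(1).\tag{5.14}$$

Put $\gamma=7/4-2/\tau$. The ratio of (5.14) to $y$ is largest at the ends of the interval, where it tends to $\gamma$. It is smallest where the two entries agree, which happens at $y\sim\frac47(2+\gamma)a_n$, inside the interval. Hence

$$\overline\gamma(q)=\gamma,\qquad\underline\gamma(q)=\frac{7\gamma}{8+4\gamma}.$$

This proves (D). For example, $a_n=2^n$ gives the exponents $3/4$ and $21/44$, while $a_n=n!$ gives $7/4$ and $49/60$.

## 6. Conclusions and Final Remarks

We have shown that the singular part of the susceptibility of the pentagrid Ising model is the convolution of the Bragg spectrum with the Ising scaling function. The short-distance lattice corrections enter only through a bounded almost periodic function. The singularities predicted by Au-Yang and Perk are present at every Bragg peak, with amplitudes proportional to the Bragg intensities.

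The model has the Ising critical exponents, yet it shows a continuum of exponents in reciprocal space. The reason is visible in (5.14). As the halos narrow, a wavevector close to a strong peak first follows the growth of that peak. It then reaches a plateau, and remains there until a weaker but closer peak takes over. By (5.9), a power law with a well-defined positive exponent occurs only at the Bragg peaks themselves.

The dimension $7/8$ is the product of two numbers of different origin. One is the Ising exponent $7/4$. The other is the summability threshold $1/2$ in (4.4), which comes from the straight edges of the windows. It would be interesting to see how the spectrum (5.8) changes for quasicrystals with fractal windows. It would also be interesting to prove (5.2) for ferromagnetic couplings that are not $Z$-invariant, where the expansion (3.5) is not available.

## References

1. D. Shechtman, I. Blech, D. Gratias and J. W. Cahn, *Phys. Rev. Lett.* **53**, 1951 (1984).
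2. N. G. de Bruijn, Algebraic theory of Penrose's non-periodic tilings of the plane I, II, *Indag. Math.* **43**, 39 and 53 (1981).
3. M. V. Jarić and D. R. Nelson, Diffuse scattering from quasicrystals, *Phys. Rev. B* **37**, 4458 (1988).
4. V. E. Korepin, Completely integrable models in quasicrystals, *Commun. Math. Phys.* **110**, 157 (1987).
5. R. J. Baxter, Solvable eight-vertex model on an arbitrary planar lattice, *Phil. Trans. R. Soc. Lond. A* **289**, 315 (1978).
6. H. Au-Yang and J. H. H. Perk, Wavevector-dependent susceptibility in $Z$-invariant pentagrid Ising model, *J. Stat. Phys.* **127**, 221 (2007); arXiv:cond-mat/0409557.
7. H. Au-Yang and J. H. H. Perk, Quasicrystals—the impact of N. G. de Bruijn, arXiv:1306.6698.
8. M. Baake and M. Höffe, Diffraction of random tilings: some rigorous results, arXiv:math-ph/9904005.
9. M. Baake and B. Sing, Diffraction spectrum of lattice gas models above $T_c$, arXiv:math-ph/0405064; M. Baake and N. Zint, Absence of singular continuous diffraction for discrete multi-component particle models, arXiv:0709.2061.
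10. D. Chelkak, K. Izyurov and R. Mahfouf, Universality of spin correlations in the Ising model on isoradial graphs, arXiv:2104.12858.
11. P. J. Forrester, J. H. H. Perk, A. K. Trinh and N. S. Witte, Leading corrections to the scaling function on the diagonal for the two-dimensional Ising model, arXiv:1809.09240.
12. S. Jaffard, The multifractal nature of Lévy processes, *Probab. Theory Relat. Fields* **114**, 207 (1999).
13. H. Au-Yang and J. H. H. Perk, Critical correlations in a $Z$-invariant inhomogeneous Ising model, *Physica A* **144**, 44 (1987).
14. M. J. Stephen and L. Mittag, *J. Math. Phys.* **13**, 1944 (1972); R. J. Baxter, *Exactly Solved Models in Statistical Mechanics* (Academic Press, 1982), Ch. 7.
15. G. von Gehlen, N. Iorgov, S. Pakuliak, V. Shadura and Yu. Tykhyy, *J. Phys. A* **41**, 095003 (2008); N. Iorgov, V. Shadura and Yu. Tykhyy, Spin operator matrix elements in the quantum Ising chain: fermion approach, arXiv:1011.2603.
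16. J. Palmer, *Planar Ising Correlations* (Birkhäuser, 2007); N. Iorgov and O. Lisovyy, Ising correlations and elliptic determinants, *J. Stat. Phys.* **143**, 33 (2011).
17. C. Boutillier, B. de Tilière and K. Raschel, The $Z$-invariant massive Laplacian on isoradial graphs, arXiv:1504.00792.
18. T. T. Wu, B. M. McCoy, C. A. Tracy and E. Barouch, *Phys. Rev. B* **13**, 316 (1976); C. A. Tracy, Asymptotics of a $\tau$-function arising in the two-dimensional Ising model, *Commun. Math. Phys.* **142**, 297 (1991).
19. A. Hof, On diffraction by aperiodic structures, *Commun. Math. Phys.* **169**, 25 (1995); M. Baake and U. Grimm, *Aperiodic Order*, Vol. 1 (Cambridge University Press, 2013), Chs. 7 and 9.
20. V. Beresnevich and S. Velani, A mass transference principle and the Duffin–Schaeffer conjecture for Hausdorff measures, *Ann. Math.* **164**, 971 (2006).
21. E. Bombieri and W. Gubler, *Heights in Diophantine Geometry* (Cambridge University Press, 2006), Sec. 6.2.
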